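\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On a short proof of vorticity gradient growth for axisymmetric Euler flows without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For axisymmetric solutions of the 3D Euler equations without swirl, Do proved that the gradient of $\omega^\theta/r$ grows at most double exponentially, that the bound improves to an exponential one at the axis, and that the double exponential rate is attained on the boundary of the unit ball. We give short proofs of all these statements. The velocity is estimated through the Laplacian in five dimensions, and the growth is obtained by differentiating one explicit barrier function along the flow.
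\end{abstract}

\section{Introduction}

This paper concerns the creation of small scales in 3D {\it axisymmetric flows without swirl}. Such flows transport the quantity $w=\omega^\theta/r$, and for this reason they remain regular for all time \cite{UY,MB}. Do \cite{Do} proved two theorems on the growth of $\nabla w$. We reprove both at full strength. Apart from well-posedness, we use only textbook facts about the Laplacian.

\smallskip
The first theorem is an upper bound. As in two dimensions, $\nabla w$ grows at most double exponentially, but at the axis of symmetry the rate is at most exponential. In \cite{Do} the statements about the axis are derived from a weighted Kato estimate together with the double exponential bound. Here they follow directly from a bound on the gradient of a Newtonian potential.

\smallskip
The second theorem says that double exponential growth occurs in the unit ball. The mechanism is due to Kiselev and \v Sver\'ak \cite{KS}, who built on the singular solution of Bahouri and Chemin \cite{BC}. They show that the vorticity equals $1$ on a shrinking trapezoid near a hyperbolic boundary point. The three free sides of the trapezoid are checked separately, and the slanted side needs a large background strain, which comes from conservation of area. The proof in \cite{Do} follows this plan. Zlato\v s \cite{Z} later found that a suitably shaped region can sustain itself with no background strain; see also \cite{CFQ}. His region is bounded by two segments and the graph of $s\exp(|\log s|^{1/2})$, which is treated in two ranges, and it gives the sharp rate on the half-plane. From \cite{Z} we take the idea of a self-sustaining region described by a size $b$ and a ratio of scales $\eps$. The new point is to use the region $\{F<1\}$, where
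\[
F=\frac{1-r}{z}+\frac zb+\frac{\eps b}{z}
\]
and $\eps(t)$ is an explicit double exponential. A single inequality for the material derivative of $F$ then covers the whole free boundary. There are no cases and no argument by conservation of volume, and the velocity is needed only in one wedge and only up to an error $O(z)$. We make no attempt to find the best rate.

\smallskip
Most of the length of \cite{Do} goes into the axisymmetric Biot--Savart kernel, which involves elliptic integrals and a corrector. We never form this kernel. It is well known that the stream function divided by $r^2$ solves a Poisson equation in $\R^5$; see for instance \cite{CW}, and \cite{KNSS} for a related use of five dimensions. We stay in $\R^5$ throughout. The analogue of the Key Lemma of \cite{KS} then reduces to Taylor's formula, in which symmetry leaves one coefficient, and that coefficient is read off from the Poisson kernel of the ball. Splitting into near and far fields is the method of \cite{KS}, and the radial truncation that we use appears in \cite{Z}; see \cite{E} for related estimates.

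\section{The setup}

Let $D$ be the closed unit ball of $\R^3$, or a closed cylinder $\{r\le R\}$ with data periodic in $z$. We regard the cylinder as infinite, so that $D$ is convex in both cases. We also write $D$ for the corresponding region of the half-plane $\{(r,z):r\ge0\}$. Let $u=u^r{\bf e_r}+u^z{\bf e_z}$ be an axisymmetric solution of the Euler equations in $D$, tangent to $\partial D$. Its vorticity is $\omega^\theta{\bf e_\theta}$ with $\omega^\theta=u^r_z-u^z_r$, and
\begin{equation}\label{euler}
(\partial_t+u^r\partial_r+u^z\partial_z)w=0,\qquad w=\frac{\omega^\theta}{r}.
\end{equation}
As in \cite{Do}, we take the global existence and uniqueness of classical solutions as known. Thus $u$ is $C^1$ in space, $w$ is continuous and is Lipschitz in space locally uniformly in time, and the flow $\Phi_t=(\Phi^r_t,\Phi^z_t)$ of $u$ is a homeomorphism of $D$ with $w(\Phi_t(x),t)=w_0(x)$. In particular $\|w(\cdot,t)\|_\infty=\|w_0\|_\infty$. By convexity, $\|\nabla w\|_\infty$ is the Lipschitz constant of $w$.

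The letter $C$ and the constants implicit in $O(\cdot)$ depend only on $D$.

\subsection{Statement of the results}

The following two theorems are the main results of \cite{Do}.

\begin{theorem}\label{upper}
Let $w$ be the solution of \eqref{euler} with nonzero initial datum $w_0\in C^1(D)$, and let $m=\|w_0\|_\infty$. The following hold for all $t\ge0$.

\medskip
{\bf (a)} The gradient grows at most double exponentially:
\[
1+\log\Big(1+\frac{\|\nabla w(\cdot,t)\|_\infty}{m}\Big)\le\Big(1+\log\Big(1+\frac{\|\nabla w_0\|_\infty}{m}\Big)\Big)e^{Cmt}.
\]

{\bf (b)} For every $(r,z)\in D$, we have $re^{-Cmt}\le\Phi^r_t(r,z)\le re^{Cmt}$.

\medskip
{\bf (c)} For every $(r,z)\in D$ with $r>0$,
\[
\frac{|w(r,z,t)-w(0,z,t)|}{r}\le\|\nabla w_0\|_\infty\, e^{Cmt}.
\]
\end{theorem}

\begin{theorem}\label{lower}
Let $D$ be the unit ball. There are a constant $c>0$ and a smooth initial datum $w_0$ with $\|\nabla w_0\|_\infty/\|w_0\|_\infty>1$ such that, for all $t\ge0$,
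\[
\frac{\|\nabla w(\cdot,t)\|_\infty}{\|w_0\|_\infty}\ge\left(\frac{\|\nabla w_0\|_\infty}{\|w_0\|_\infty}\right)^{c\exp(c\|w_0\|_\infty t)}.
\]
\end{theorem}

\subsection{The Biot--Savart law in five dimensions}

For $x=(x',x_5)\in\R^4\times\R$ put $r=|x'|$ and $z=x_5$, and let $\cD=\{x:(r,z)\in D\}$. This is a ball or a cylinder in $\R^5$. We view $w$ as a Lipschitz function on $\cD$, and we identify $(r,z)$ with the point $(r,0,0,0,z)$. Let $\phi$ be the solution, periodic in the case of the cylinder, of
\[
-\Delta\phi=w\quad\text{in }\cD,\qquad \phi=0\quad\text{on }\partial\cD.
\]
By Schauder theory, $\phi$ is $C^2$ up to the boundary. By uniqueness it depends only on $(r,z)$, so $\Delta\phi=\phi_{rr}+\frac3r\phi_r+\phi_{zz}$. We claim that
\begin{equation}\label{BS}
(u^r,u^z)=(0,2\phi)+r\,(-\phi_z,\phi_r).
\end{equation}
Indeed, the right side defines a $C^1$ vector field in three dimensions, with stream function $r^2\phi$. It is therefore divergence free and tangent to $\partial D$, and its curl is $-r\Delta\phi\,{\bf e_\theta}=\omega^\theta{\bf e_\theta}$. Its difference from $u$ is the gradient of a harmonic function with zero normal derivative. This difference vanishes in the ball. In the periodic cylinder it is a uniform flow $U(t){\bf e_z}$, which we may ignore, because the proof of Theorem \ref{upper} involves only $u^r$ and differences of values of $u$.

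\subsection{Behavior of the Green's function}

Let $G$ be the Dirichlet Green's function of $\cD$, so that
\[
\phi(x)=\int_\cD G(x,y)w(y)\,dy.
\]
The maximum principle gives $0\le G(x,y)\le C|x-y|^{-3}$. Note that $\int_\cD|x-y|^{-3}dy\le C$ for both domains.

We recall the local estimate for harmonic functions, a rescaled form of the interior and boundary Schauder estimates \cite[Chapter 6]{GT}. If $x\in\cD$, $0<d\le1$, and $v$ is harmonic in $\cD\cap B_d(x)$ and vanishes on $\partial\cD\cap B_d(x)$, then $|\nabla^jv(x)|\le Cd^{-j}\sup|v|$ for $j\le3$. Taking $v=G(\cdot,y)$ and $d=\frac12\min(|x-y|,1)$, we get
\begin{equation}\label{G}
|\nabla_x^jG(x,y)|\le C\big(|x-y|^{-3-j}+|x-y|^{-3}\big),\qquad 0\le j\le3.
\end{equation}
In the ball, the second term can be dropped. There we also have the Poisson kernel formula
\begin{equation}\label{poisson}
\nabla_xG(x,y)=-\frac{1-|y|^2}{|S^4|\,|x-y|^5}\,x\qquad\text{for }|x|=1.
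\end{equation}

\section{The upper bounds}

\subsection{A Kato type estimate}

Estimates of the following kind go back to Kato \cite{K}. The proof uses the classical device of subtracting $w(x)$, which here works uniformly up to the boundary and the axis.

\begin{proposition}\label{kato}
Let $m=\|w\|_\infty>0$ and $\Lambda=\|\nabla w\|_\infty$. Then
\[
\|\nabla\phi\|_\infty\le Cm,\qquad \|\nabla^2\phi\|_\infty\le Cm\Big(1+\log\Big(1+\frac\Lambda m\Big)\Big).
\]
Consequently, by \eqref{BS}, $|\nabla u(r,z)|\le Cm\big(1+r\log(1+\Lambda/m)\big)$.
\end{proposition}

\begin{proof}
The first bound is \eqref{G} with $j=1$, integrated in $y$. For the second, note that $\tau=\int_\cD G(\cdot,y)\,dy$ equals $(1-|x|^2)/10$ in the ball and $(R^2-r^2)/8$ in the cylinder, so $|\nabla^2\tau|\le C$. Fix an interior point $x$ and let
\[
g=\phi-w(x)\tau=\int_\cD G(\cdot,y)\big(w(y)-w(x)\big)\,dy.
\]
If $|\tilde x-x|=\rho$ is small, the region $|y-x|<2\rho$ contributes $O(\Lambda\rho^2)$ to $\nabla g(\tilde x)-\nabla g(x)$. On the rest of $\cD$ we use the mean value theorem and \eqref{G} with $j=2$. Dividing by $\rho$ and letting $\rho\to0$ gives
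\[
|\nabla^2g(x)|\le C\int_\cD\big(|x-y|^{-5}+|x-y|^{-3}\big)\min(\Lambda|x-y|,2m)\,dy
\le Cm+C\int_0^1\min(\Lambda s,2m)\,\frac{ds}{s}.
\]
Splitting the last integral at $s=m/(m+\Lambda)$ bounds it by $m+2m\log(1+\Lambda/m)$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

{\bf (a)} Let $A(t)$ be the left side of the asserted inequality. Comparing two trajectories gives
\[
\|\nabla w(\cdot,t)\|_\infty\le\|\nabla w_0\|_\infty\exp\int_0^t\|\nabla u(\cdot,s)\|_\infty\,ds.
\]
By Proposition \ref{kato}, $A(t)\le A(0)+Cm\int_0^tA(s)\,ds$, and Gronwall's inequality applies.

\medskip
{\bf (b)} This follows by integrating $|u^r|=r|\phi_z|\le Cmr$ along a trajectory.

\medskip
{\bf (c)} Let $X(s)$ and $Y(s)$ be the trajectories with $X(t)=(r,z)$ and $Y(t)=(0,z)$. By (b), $Y$ stays on the axis, so $X^r\le|X-Y|$. Then \eqref{BS} gives
\[
|u(X)-u(Y)|\le2|\phi(X)-\phi(Y)|+X^r|\nabla\phi(X)|\le Cm|X-Y|.
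\]
Hence $|X(0)-Y(0)|\le re^{Cmt}$. Since $w(r,z,t)-w(0,z,t)=w_0(X(0))-w_0(Y(0))$, the claim follows. \qed

\section{Double exponential growth on the boundary of the ball}

From now on $D$ is the unit ball, $D^+=D\cap\{z>0\}$, and $e_1=(1,0,0,0,0)$. We consider data such that
\begin{equation}\label{sym}
w\text{ is odd in }z,\qquad 0\le w\le1\text{ on }D^+.
\end{equation}
These properties persist in time. Oddness does so by uniqueness; then $\phi$ is odd, $u^z=0$ on $\{z=0\}$, and the flow preserves $D^+$.

The strain near $e_1$ at scale $\rho>0$ is measured by
\[
\Omega(\rho)=\int_{\cD\cap\{|y-e_1|>4\rho\}}k(y)w(y)\,dy,\qquad k(y)=\frac{5\,(1-|y|^2)\,y_5}{|S^4|\,|y-e_1|^7}.
\]
We suppress the dependence on $t$. Since $1-|y|^2\le2|y-e_1|$, we have $0\le kw\le C|y-e_1|^{-5}$. Therefore
\begin{equation}\label{mono}
\Omega\ge0,\qquad 0\le\Omega(\rho)-\Omega(\rho')\le C\log\frac{\rho'}{\rho}\quad\text{for }\rho\le\rho'.
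\end{equation}

\begin{lemma}\label{key}
Assume \eqref{sym}. At every point $x=(r,z)\in D^+$ with $1-r\le z$,
\[
u^r=-(1-r)\,\Omega(z)+O(z),\qquad u^z=-z\,\Omega(z)+O(z).
\]
\end{lemma}

\begin{proof}
Fix $x$, and note that $|x-e_1|\le2z$. Let
\[
f=\int_{\cD\cap\{|y-e_1|>4z\}}G(\cdot,y)w(y)\,dy.
\]
By \eqref{G},
\begin{gather*}
|\nabla(\phi-f)(x)|\le C\int_{|y-x|\le6z}\frac{dy}{|x-y|^4}\le Cz,\\
|\nabla^3f|\le C\int_{|y-e_1|>4z}\frac{dy}{|y-e_1|^6}\le\frac Cz\quad\text{on the segment }[e_1,x].
\end{gather*}
The function $f$ is odd in $x_5$, so $\partial_1f=\partial_1^2f=\partial_5^2f=0$ at $e_1$. It vanishes on the sphere, so $\partial_5f(e_1)=0$ as well. Differentiating the first component of \eqref{poisson} along the sphere in the direction $x_5$ gives $\partial_5\partial_1G(e_1,y)=-k(y)$, and hence $\partial_5\partial_1f(e_1)=-\Omega(z)$. Taylor's formula for $\nabla f$ at $e_1$ now yields
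\[
\phi_z(x)=(1-r)\,\Omega(z)+O(z),\qquad \phi_r(x)=-z\,\Omega(z)+O(z).
\]
Finally, $|\nabla\phi|\le C$ and $\phi(e_1)=0$, so \eqref{BS} gives $(u^r,u^z)=(-\phi_z,\phi_r)+O(z)$ at $x$.
\end{proof}

For $0<\eps<1$ and $0<b\le\frac14$, define the barrier on $D^+$ by
\begin{equation}\label{F}
F(r,z)=\frac{1-r}{z}+\frac zb+\frac{\eps b}{z}.
\end{equation}
The set $\{F<1\}$ is the part of $D^+$ cut off by a parabola, and it reaches roughly from $z=\eps b$ to $z=b$. If $w=1$ on this set, each scale in between adds a fixed amount of strain.

\begin{lemma}\label{gain}
There is an absolute constant $\kappa\in(0,\frac12]$ such that, if \eqref{sym} holds and $w=1$ on $\{F<1\}$, then
\[
\Omega(z)-\Omega(b)\ge3\kappa\log\frac{b}{24z}\qquad\text{for }\eps b\le z\le b.
\]
\end{lemma}

\begin{proof}
By \eqref{mono} we may assume $24z<b$. Consider the points $y=e_1+v$ with
\[
\frac{|v|}{8}<-v_1<\frac{v_5}{3},\qquad 8z<|v|<\frac b3.
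\]
The first condition defines a fixed nonempty open cone. For these points, $1-|y|^2=-2v_1-|v|^2>|v|/8$ and $y_5>3|v|/8$. So $y\in\cD$, and $k(y)\ge c|v|^{-5}$ with an absolute constant $c>0$. Moreover,
\[
1-|y'|\le-v_1<\frac{y_5}{3},\qquad y_5<\frac b3,\qquad y_5>3z\ge3\eps b.
\]
Thus each term of $F$ is less than $\frac13$ at $y$, and $w(y)=1$. All these points lie in the shell $4z<|y-e_1|\le4b$, and $kw\ge0$ on the rest of the shell. Integrating $c|v|^{-5}$ over them proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Let $L\ge3$ be a constant to be fixed below. None of the constants $C$ depends on $L$. Choose a smooth odd function $\chi$ with $0\le\chi'\le2$ and $\chi=1$ on $[1,\infty)$, and set
\[
w_0(r,z)=\chi(4e^Lz).
\]
Then \eqref{sym} holds, $\|w_0\|_\infty=1$, and $1<\|\nabla w_0\|_\infty\le8e^L\le e^{2L}$. Let the parameters in \eqref{F} depend on time according to
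\[
\eps(t)=\exp(-Le^{\kappa t}),\qquad \dot b=-b\,\big(\Omega(b,t)+\kappa L\big),\quad b(0)=\tfrac14.
\]
By \eqref{mono}, the equation for $\log b$ has a continuous right side that is globally Lipschitz in $\log b$. So $b$ is defined for all $t\ge0$, and it is positive and decreasing. A dot will denote the derivative along particle trajectories.

\medskip
{\bf Step 1.} {\it If $L$ is large enough, then at any time at which $w=1$ on $\{F<1\}$, we have $\dot F>0$ on $\{F=1\}$.}

\smallskip
At a point where $F=1$, the three terms
\[
p=\frac{1-r}{z},\qquad \xi=\frac zb,\qquad \eta=\frac{\eps b}{z}
\]
lie in $[0,1]$ and add up to $1$. Hence Lemmas \ref{key} and \ref{gain} both apply there. Put $h=\Omega(z)-\Omega(b)$. Lemma \ref{key} and the identity $\dot\eps/\eps=-\kappa\log\frac1\eps$ give
\[
\dot p=2p\,\Omega(z)+O(1),\qquad
\dot\xi=\xi(\kappa L-h)+O(1),\qquad
\dot\eta=\eta\Big(h-\kappa L-\kappa\log\frac1\eps\Big)+O(1).
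\]
We add these, using $2\Omega(z)\ge h$, $p+\eta=1-\xi$ and $L\le\log\frac1\eps$, and obtain
\[
\dot F\ge(1-2\xi)h+\kappa L\xi-2\kappa\,\eta\log\frac1\eps-C.
\]
Lemma \ref{gain} gives $h\ge3\kappa\log\frac1\xi-C$, and \eqref{mono} gives $\xi h\le C\xi\log\frac1\xi\le C$. Since $\eps=\xi\eta$, we also have
\[
\eta\log\frac1\eps=\eta\log\frac1\xi+\eta\log\frac1\eta\le\log\frac1\xi+1.
\]
Therefore, with an absolute constant $C_0$,
\[
\dot F\ge\kappa\Big(\log\frac1\xi+L\xi\Big)-C_0\ge\kappa\log L-C_0,
\]
where the last inequality is $L\xi\ge\log(L\xi)$. We fix $L\ge3$ with $\kappa\log L>C_0$.

\medskip
{\bf Step 2.} {\it For all $t\ge0$, we have $w=1$ on $\{F<1\}$.}

\smallskip
Extend $F$ continuously by $+\infty$ to $\{z=0\}$. Let $E=D\cap\{0\le z\le\eps(0)b(0)\}$, so that $w_0=1$ on $D^+\setminus E$, and let
\[
\mu(t)=\min_{x\in E}F(\Phi_t(x),t).
\]
The function $\mu$ is continuous, and $\mu(0)>1$ by \eqref{F}. Whenever $\mu(t)\ge1$, every particle in $\{F<1\}$ started in $D^+\setminus E$, so $w(\cdot,t)=1$ on $\{F<1\}$. Suppose there is a first time at which $\mu=1$. Then Step 1 applies at that time, and a particle attaining the minimum has $F=1$ and $\dot F>0$. This particle had $F<1$ slightly earlier, which is a contradiction. So $\mu(t)>1$ for all $t$.

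\medskip
{\bf Step 3.} {\it The gradient.}

\smallskip
Let $a=\eps b$, and note that $a<\eps\le e^{-3}<\frac19$. At the boundary point $(\sqrt{1-9a^2},3a)$ we have $1-r\le9a^2\le a$, so $F\le\frac23+3\eps<1$ and $w=1$. This point is joined to $e_1$ by an arc of $\partial D$ of length at most $4a$, and $w(e_1,t)=0$ by oddness. Hence
\[
\|\nabla w(\cdot,t)\|_\infty\ge\frac1{4\eps b}\ge\frac1\eps=\exp(Le^{\kappa t})\ge\|\nabla w_0\|_\infty^{\frac12\exp(\kappa t)}.
\]
Since $\kappa\le\frac12$ and $\|w_0\|_\infty=1$, the theorem holds with $c=\kappa$. \qed

\begin{remark}
The argument is local. One may take any $b(0)\in(0,\frac14]$ and any smooth $w_0$ that satisfies \eqref{sym} and equals $1$ near $\{F(\cdot,0)\le1\}$. With $E$ replaced by the closure of $\{x\in D^+:w_0(x)<1\}$, the same steps give $\|\nabla w(\cdot,t)\|_\infty\ge\exp(Le^{\kappa t})$. In particular, the initial vorticity can be supported arbitrarily close to the equator of the ball.
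\end{remark}

\end{document}
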